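\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\title{{\bf Infinite-Order Chiral Phase Transition at Zero Temperature from AdS/QCD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature end of the chiral phase boundary in the two-flavor soft-wall model of AdS/QCD with a quartic scalar potential. This boundary has been reported to end in a second-order transition at a chemical potential of 566 MeV. Working directly on the extremal black hole, we prove that it ends at a value $\mu_*$ between 1150 and 1174 MeV, and that the transition there is of infinite order. The critical temperature vanishes as $\exp[-b/(\mu_*-\mu)]$, with $\mu_*<b\le 2.4\,\mu_*$. We derive the nonlinear equation of state near the endpoint, including both temperature and quark mass. It takes the form of a gap equation. At the critical point it gives a condensate proportional to $m_q\ln(1/m_q)$, in place of the mean-field law $m_q^{1/3}$. The results are analytic and hold for both standard parameterizations of the dilaton.
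\end{abstract}

\section{Introduction}

Cold, dense quark matter is strongly coupled, and the sign problem keeps it out of reach of lattice QCD. Models inspired by the AdS/CFT correspondence \cite{Maldacena,Witten} are among the few tools that apply in this regime. In the soft-wall model \cite{KKSS}, a background dilaton produces linear Regge trajectories, and a bulk scalar field encodes the quark mass $m_q$ and the chiral condensate $\sigma$. A quartic scalar potential makes these two quantities independent \cite{GKK}. If the dilaton is also negative in the UV, chiral symmetry breaks spontaneously and is restored at high temperature \cite{Chelabi}.

A chemical potential $\mu$ is included by charging the black hole \cite{Colangelo}. Bartz and Jacobson \cite{BJ} combined these ingredients and solved the model numerically. In the chiral limit they found a second-order line running from $T_c=155$ MeV at $\mu=0$ to $\mu_c=566$ MeV as $T\to0$, with similar critical behavior at the two ends. The thermal transition was later shown to have mean-field exponents and scaling functions \cite{Chen,Zhang}. Other work has added strange quarks or new couplings in search of a critical point at non-zero temperature \cite{BJ2,FWZ,BMB,Tang}. To our knowledge, the zero-temperature endpoint of the original model has not been solved.

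At zero temperature the black hole develops an AdS$_2$ throat, which allows transitions outside the Landau paradigm \cite{JKST,FHR}. Iqbal, Liu and Mezei \cite{ILM} and Jensen \cite{Jensen} identified a ``marginal'' quantum critical point, where a zero mode appears just as the scalar saturates the Breitenlohner-Freedman (BF) bound of the throat. Using matching and scaling arguments, they found an exponentially small scale there. Ren \cite{Ren} studied such points through exact linear solutions on the extremal AdS$_5$ black hole. In these works the marginal point is reached by tuning two parameters.

In this paper, we show that the soft-wall model reaches a marginal point when $\mu$ alone is varied, and we solve the nonlinear problem near it. With the equations and parameters of \cite{BJ}, we prove that the chiral line ends at
\be
1150\ \mathrm{MeV}<\mu_*<1174\ \mathrm{MeV}.
\ee
As $\mu\uparrow\mu_*$ in the chiral limit,
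\be
T_c\simeq\frac{12\sqrt2}{\pi}\,\mu_*\,e^{-1/g},\qquad
\sigma|_{T=0}\simeq \mathrm{const}\times\frac{e^{-1/(2g)}}{g},\qquad
g\simeq\frac{\mu_*-\mu}{b},
\ee
where $g(\mu)$ is defined by a linear equation and $\simeq$ means that the ratio of the two sides tends to one. Both laws follow from a single equation of state, (\ref{eos}), which also contains the dependence on $T$ and $m_q$. The mechanism behind the exponentials is that of \cite{ILM,Jensen}. Our contributions are the proof that it operates in this model, the bounds on $\mu_*$ and $b$, and the equation of state with controlled errors.

\section{Action and Equations of Motion}

We use the AdS--Reissner-Nordstr\"om background of \cite{BJ},
\be
ds^2=\frac{1}{z^2}\left(-f\,dt^2+dx_i^2+\frac{dz^2}{f}\right),\qquad
f=1-(1+Q^2)\frac{z^4}{z_h^4}+Q^2\frac{z^6}{z_h^6},
\ee
with
\be
\mu=\kappa\frac{Q}{z_h},\qquad T=\frac{1}{\pi z_h}\left(1-\frac{Q^2}{2}\right),\qquad \kappa=1.
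\ee
We include the extremal value $Q^2=2$, for which $T=0$ and $z_h=\sqrt2/\mu$. The metric and the dilaton $\Phi$ are fixed backgrounds.

\subsection{Scalar Sector}

The free energy of a static, homogeneous chiral field $\chi(z)$ is proportional to
\be
\int_0^{z_h}dz\,\frac{e^{-\Phi}}{z^5}\left[\frac12z^2f(\partial_z\chi)^2-\frac32\chi^2+v_4\chi^4\right],\label{action}
\ee
where $v_4=8$ in \cite{BJ}. Only $v_4>0$ matters for the phase boundary. We set $\chi=\chi_0\phi$ with $\chi_0^2=3/(4v_4)$, and define
\be
H=z_h^2,\qquad \theta=\frac{2-Q^2}{3}=\frac{2\pi Tz_h}{3},\qquad
x=\frac{z^2}{z_h^2},\qquad y=\frac1x-1,\qquad w=e^{\Phi(z_h)-\Phi(z)}.
\ee
The horizon is at $y=0$ and the boundary is at $y=\infty$. Primes on fields denote derivatives with respect to $y$, and subscripts denote other derivatives. Up to the factor $3\chi_0^2e^{-\Phi(z_h)}/H^2$, the free energy is
\be
E[\phi]=\int_0^\infty\left(p\phi'^2-q\phi^2+\tfrac12q\phi^4\right)dy,\qquad
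p=wy\left(y+\theta+\frac{y^2}{3}\right),\qquad q=\frac{w(1+y)}{4}.
\ee
The equation of motion is
\be
(p\phi')'+q(\phi-\phi^3)=0.\label{eom}
\ee
In terms of $x$, it reads
\be
\cP\phi\equiv\left(\frac{wf}{x}\phi_x\right)_x+\frac{3w}{4x^3}\phi=\frac{3w}{4x^3}\phi^3,\qquad
f=(1-x)\left[(1-x)(1+2x)+3\theta x^2\right].\label{eomx}
\ee
The operator $\cP/w$ involves the dilaton only through its slope $D=(\ln w)_x$. Near the boundary,
\be
\phi=\hat m\,x^{1/2}+\hat\sigma\,x^{3/2}+\left(\tfrac34\hat m^3-\tfrac12D(0)\hat m\right)x^{3/2}\ln x+\cdots,\qquad
\hat m=\frac{\zeta m_qz_h}{\chi_0},\quad\hat\sigma=\frac{\sigma z_h^3}{\zeta\chi_0},\label{uv}
\ee
with $\zeta=\sqrt{N_c}/2\pi$. A change of scale in the logarithm shifts $\sigma$ by $O(m_q)$, which will not affect our results. We call a bounded, positive solution with $\hat m\ge0$ a \emph{chiral solution}.

\subsection{Dilaton Parameterization}

With $s=z^2$, the dilatons of \cite{Chelabi} and \cite{BJ} are
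\be
\Phi=-\mu_1^2s+(\mu_0^2+\mu_1^2)\,s\,\Gamma(\mu_2^2s),\qquad \Gamma(t)=\tanh t\quad\text{or}\quad 1-e^{-t},
\ee
where $(\mu_0,\mu_1,\mu_2)=(430,830,176)$ MeV. We treat the two together and work in GeV units. The second derivative of $t\Gamma(t)$ is $2\,\mathrm{sech}^2t\,(1-t\tanh t)$ or $(2-t)e^{-t}$. Each is at most 2, and each is at least $2-3t$ for $t\le0.05$. Since $2(\mu_0^2+\mu_1^2)\mu_2^2=0.05413\ldots$, the function $d(s)=-\Phi_s$ obeys
\be
d(0)=0.6889,\qquad d_s\ge-0.0542\ \ (s\ge0),\qquad d_s\le-0.05\ \ (s\le1.52).\label{dil}
\ee
Apart from analyticity, these are the only properties of the dilaton that we use. The slope is $D(x)=H\,d(Hx)$, so
\be
\partial_HD=d+s\,d_s\ge0.6889-0.1084\,s>0\qquad(s\le6).\label{mono}
\ee

\subsection{Method for finding the phase boundary}\label{method}

We call the point $(\theta,H)$ \emph{unstable} if
\be
K[\eta]=\int_0^\infty(p\eta'^2-q\eta^2)\,dy
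\ee
is negative for some $\eta$ of compact support in $(0,\infty)$, and \emph{stable} otherwise. The unstable set is open. Appendix \ref{appA} establishes the following facts by standard methods.
\begin{enumerate}
\item[(i)] A chiral solution satisfies $0<\phi<1$ and $\phi'<0$, and is unique for given $T$, $\mu$ and $m_q$.
\item[(ii)] It always exists for $m_q>0$. For $m_q=0$ it exists exactly at unstable points, where it minimizes $E$ and has $\sigma>0$. At stable points the minimum is $\phi=0$.
\item[(iii)] If $(\theta,H)$ approaches a stable point and $m_q\to0$, the chiral solution and its derivative tend to zero locally uniformly in $y$.
\end{enumerate}

To decide stability we use Jacobi's identity. For positive $u$ and compactly supported $v$,
\be
K[uv]=\int_0^\infty\left(pu^2v'^2-\tfrac13x^2v^2u\,\cP u\right)dy.\label{jacobi}
\ee
A positive $u$ with $\cP u\le0$ therefore proves stability. Now suppose that $pu^2$ is $O(y)$ at the horizon and bounded at the boundary. Then $\int dy/(pu^2)$ diverges at both ends, and we can let $v\to1$ while the first term tends to zero. In that case $\cP u>0$ proves instability.

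We first show that every point with $H\ge6$ is unstable. Take $\eta=s^{3/2}(6+s)^{-3}$ for $s\le6$, and continue it as a constant. Cutting this function off at the two ends changes $K$ by an arbitrarily small amount. It increases on $(0,6)$, has $\eta_s(6)=0$, and solves
\be
\eta_{ss}+\left(\frac{4}{6+s}-\frac1s\right)\eta_s+\frac{3\eta}{4s^2}=0.
\ee
Using $f\le1$ and integrating by parts,
\be
\frac{3K[\eta]}{H^2}\le\int_0^6w\left(\frac{\eta_s^2}{s}-\frac{3\eta^2}{4s^3}\right)ds
=-\int_0^6w\left(d-\frac4{6+s}\right)\frac{\eta\eta_s}{s}\,ds<0.
\ee
The last step uses $d\ge0.6889-0.0542s>4/(6+s)$, which holds at both endpoints and hence, by convexity, between them.

Next, suppose that $(\theta,H_1)$ is unstable and $H_1<H_2\le6$. Let $u$ be the massless chiral solution at $H_1$. Raising $H$ adds $(\Delta D)fu_x/x$ to $\cP u/w$, and this term is positive by (\ref{mono}). Thus $(\theta,H_2)$ is also unstable. Finally, $K$ increases with $\theta$ at fixed $H$. The unstable set is therefore $H>H_c(\theta)$, with $H_c$ non-decreasing.

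Cooling at fixed $\mu>0$ raises $H$ and lowers $\theta$. It follows that chiral symmetry is broken exactly for $T<T_c(\mu)$, and that $T_c(\mu)>0$ exactly when
\be
\mu<\mu_*\equiv\sqrt{2/H_*},\qquad H_*=H_c(0).
\ee

\section{Zero Temperature, Finite Chemical Potential}

\subsection{Critical Chemical Potential}

We locate $H_*$ by comparison with a dilaton whose zero mode is known exactly. Set $\theta=0$ and write
\be
u=x^{3/2}(1-x)^{-1/2}h(x),\qquad r=-h_x/h.\label{ansatz}
\ee
Substitution shows that $\cP u=0$ when the dilaton slope equals
\be
D_h=\frac{(2+3x-8x^2)r-x(1-x)(1+2x)(r^2-r_x)+4x-1}{(1+2x)\left[\frac32-x-x(1-x)r\right]}.\label{Dh}
\ee
For any other slope, $\cP u=(D-D_h)wfu_x/x$. We choose $h=(1+x)^{-3/4}(1+2x)^{-1/4}$. Then $u_x>0$, the function $u$ meets the end conditions of Section \ref{method}, and
\be
D_h=\frac{8+37x+43x^2}{4\Pi},\qquad \Pi=(1+x)(1+2x)(2+3x-x^2).
\ee
This slope lies between two straight lines, because on $[0,1]$
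\begin{align}
D_h-\left(1-\frac{x}{10}\right)&=\frac{x\left[(3x-2)^2(9x+4)+2(1-x)+x^3(11-8x)\right]}{40\,\Pi}\ge0,\\
\left(\frac{25}{24}-\frac x8\right)-D_h&=\frac{(1-x)(2-x+14x^2+53x^3-6x^4)}{24\,\Pi}\ge0.
\end{align}

At $\mu=\sqrt2\,\mu_1$ we have $H=1/\mu_1^2=1.4515\ldots$, and (\ref{dil}) gives $D\le1-0.105x\le D_h$. This point is stable. At $\mu=1.15$ we have $H=1.5122\ldots$, and (\ref{dil}) gives $D\ge1.0418-0.124x>D_h$. This point is unstable. For both dilaton parameterizations, therefore,
\be
1150\ \mathrm{MeV}<\mu_*\le\sqrt2\,\mu_1<1174\ \mathrm{MeV}.\label{mustar}
\ee

This is about twice the value quoted in \cite{BJ}. The disagreement can also be seen without (\ref{mustar}). Since $H_c(\theta)\le H_c(2/3)=[\pi T_c(0)]^{-2}$, the phase boundary obeys
\be
T_c(\mu)\ge T_c(0)-\frac{\mu^2}{2\pi^2T_c(0)}.
\ee
With $T_c(0)=155$ MeV, this requires $T_c>50$ MeV at $\mu=566$ MeV. We have not identified the origin of the earlier number. A different value of $\kappa$ would rescale the $\mu$ axis, but it would not change the order of the transition.

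\subsection{Marginal Coupling}

The extremal throat has AdS$_2$ radius squared $1/12$. The mass $m_5^2=-3$, fixed by the dimension of $\bar qq$, thus saturates the BF bound $-1/4$ \cite{BF} for every $\mu$. The linearized form of (\ref{eom}) at $\theta=0$ has a double indicial root, and its solutions are
\be
\psi_1=y^{-1/2}\left[1+O(y)\right],\qquad\psi_2=\psi_1\ln y+O(y^{1/2}),\qquad p(\psi_1\psi_2'-\psi_2\psi_1')=1.\label{psi}
\ee
We denote their boundary coefficients $(\hat m,\hat\sigma)$ by $(m_i,\sigma_i)$. These depend smoothly on $H$.

The point $H=H_*$ is stable, because the unstable set is open. If $\psi_1$ had a zero there, then $\psi_1+\epsilon\psi_2$ would have two zeros for small $\epsilon>0$, which by Sturm theory implies instability. Hence $\psi_1>0$. If $m_1$ were positive, $\psi_1$ would remain positive slightly above $H_*$, and those points would be stable. We conclude that $m_1=0$ and $\sigma_1>0$ at $H_*$. Evaluating the Wronskian at the boundary gives $m_2\sigma_1=3/w|_{x=0}$, so $m_2>0$. Also, $p\psi_1'=-\int_0^yq\psi_1\,dy<0$.

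For $H$ near $H_*$, we define the coupling
\be
g=-m_1/m_2,
\ee
so that $\psi=\psi_1+g\psi_2$ has zero quark mass. Let a star denote quantities at $H_*$. The linear equation for $\psi$ can be written as
\be
(p_*\psi')'+q_*\psi=p_*x^2(D-D_*)\psi'.
\ee
We multiply by $\psi_{1*}$ and integrate. The Wronskian $p_*(\psi_{1*}\psi'-\psi\psi_{1*}')$ equals $g$ at the horizon and vanishes at the boundary. Dividing by $H-H_*$ and taking the limit gives
\be
\left.\frac{dg}{dH}\right|_{H_*}=\frac13\int_0^1\frac{wf}{x}\,\psi_1(\psi_1)_x\,\partial_HD\,dx>0.\label{gprime}
\ee
From now on, $g(\mu)$ means the value of $g$ at $H=2/\mu^2$. It has a simple zero at $\mu_*$, so
\be
\frac1g=\frac{b}{\mu_*-\mu}+\mathrm{const}+O(\mu_*-\mu),\qquad b=\frac{\mu_*}{2H_*\,dg/dH}.\label{b}
\ee
In Appendix \ref{appC} we show that $\mu_*<b\le2.4\,\mu_*$.

\section{Low Temperature, Near-Critical Chemical Potential}

\subsection{Chiral Dynamics}\label{throatsec}

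Near the endpoint the chiral field is small except deep in the throat. For $y\ll1$ the dilaton drops out, and (\ref{eom}) becomes
\be
\left[y(y+\theta)\phi'\right]'+\tfrac14(\phi-\phi^3)=0.\label{throat}
\ee
At $\theta=0$, in the variable $\ln y$, this is the equation for a Kolmogorov-Petrovsky-Piskunov front at its minimal speed \cite{KPP}. We call a solution of (\ref{throat}) with $0<\phi<1$ for all $y>0$ a \emph{throat solution}. Appendix \ref{appB} shows that each one behaves at large $y$ as
\be
\phi=My^{-1/2}\left[\ln(y/\Lambda)+o(1)\right],\qquad M>0,\label{tail}
\ee
and that there is exactly one for each $\theta\ge0$ and $M>0$. This defines a function $\Lambda=\lambda(\theta,M^2)$ that contains no parameters of the model. It is continuous, and strictly increasing in $M^2$. Rescaling $y$ shows that it is homogeneous of degree one.

As $M\to0$ at fixed $\theta$, the solution becomes proportional to the regular linear solution
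\be
{}_2F_1\left(\tfrac12,\tfrac12;1;-y/\theta\right)=\frac1\pi\sqrt{\frac\theta y}\left[\ln\frac{16y}{\theta}+o(1)\right].\label{legendre}
\ee
The limiting values are therefore
\be
\lambda(\theta,0)=\theta/16,\qquad\lambda(0,M^2)=c_0M^2,
\ee
where $c_0>0$ is a pure number fixed by the front. By continuity and homogeneity, $\lambda$ lies between two positive multiples of $\theta+M^2$.

\subsection{Equation of State}

Now let $(T,\mu,m_q)\to(0,\mu_*,0)$ in any manner, through points where a chiral solution exists. Let $p_0$ denote $p$ at $\theta=0$, and set $L=\ln(1/\Lambda)$. For the full solution we define $M$ and $\Lambda$ by the two conditions
\be
\phi=M(\psi_2+L\psi_1),\qquad p\phi'=Mp_0(\psi_2'+L\psi_1')\qquad\text{at }y=1.\label{data}
\ee
Appendix \ref{appB} proves that $M>0$, $\Lambda\to0$ and $\Lambda\simeq\lambda(\theta,M^2)$. In particular, $\theta$ and $M^2$ are both $O(\Lambda)$.

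The data (\ref{data}) have size $N=O(ML)$. Between $y=1$ and the boundary, the cubic term and the temperature change $\hat m$ and $\hat\sigma$ by $O(N^3+N\theta)$, as shown in Appendix \ref{appA}. Hence
\be
\hat m=M\left[m_2+m_1L+O(\Lambda L^3)\right],\qquad
\hat\sigma=M\left[\sigma_2+\sigma_1L+O(\Lambda L^3)\right].
\ee
Since $H=(2-3\theta)/\mu^2$, replacing $H$ by $2/\mu^2$ costs only $O(\Lambda L)$ inside the brackets. We obtain the equation of state
\be
\boxed{\ m_q=\left[c_m+o(1)\right]M\left[1-gL+O(\Lambda L^3)\right],\qquad
\sigma\simeq c_\sigma ML,\qquad e^{-L}\simeq\lambda(\theta,M^2)\ }\label{eos}
\ee
with positive constants $c_m=\chi_0m_2/(\zeta z_h)$ and $c_\sigma=\zeta\chi_0\sigma_1/z_h^3$, evaluated at $H_*$. Because $m_q=o(ML)$, the ambiguity in the definition of $\sigma$ drops out. The first relation has the form of a BCS gap equation, with gap parameter $M$ and coupling $g$.

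\subsection{Order of the Transition}

In the chiral limit, the bracket in (\ref{eos}) that contains $g$ must vanish. Then $L=1/g+O(\Lambda L^4)$, and
\be
\lambda(\theta,M^2)\simeq e^{-1/g}.\label{gap}
\ee
This forces $T_c=O(e^{-1/g})$. Otherwise we could choose broken-phase points with $T\to0$ and $Te^{1/g}\to\infty$, contradicting $\theta=O(\Lambda)$. Thus (\ref{gap}) holds uniformly for $0\le T<T_c(\mu)$ as $\mu\uparrow\mu_*$.

As $T\uparrow T_c$ at fixed $\mu$, fact (iii) gives $M\to0$. The critical value of $\theta$ is therefore $\theta_c\simeq16e^{-1/g}$, or
\be
T_c\simeq\frac{12\sqrt2}{\pi}\,\mu_*\,e^{-1/g}\simeq\mathrm{const}\times\exp\left(-\frac{b}{\mu_*-\mu}\right).\label{Tc}
\ee
At $T=0$, equation (\ref{gap}) gives $c_0M^2\simeq e^{-1/g}$, and
\be
\sigma\simeq\frac{c_\sigma}{\sqrt{c_0}}\,\frac{e^{-1/(2g)}}{g}\simeq\frac{\mathrm{const}}{\mu_*-\mu}\exp\left(-\frac{b}{2(\mu_*-\mu)}\right).\label{sigma}
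\ee
This refines the scaling estimate $\sigma\sim\Lambda^{1/2}$ of \cite{Jensen} by the factor $1/g$.

For intermediate temperatures, define $G(t)\ge0$ on $[0,1]$ by $\lambda(16t,G^2/c_0)=1$. The properties of $\lambda$ make $G$ unique and continuous, with $G(0)=1$ and $G(1)=0$. Equation (\ref{gap}) and homogeneity then give
\be
\frac{\sigma(T,\mu)}{\sigma(0,\mu)}=G(T/T_c)+o(1),
\ee
uniformly for $0\le T\le T_c$. This curve does not depend on the dilaton or on $v_4$.

We also find the free energy at $T=0$. On shell, $E=-\frac12\int q\phi^4dy$. The region $y>1$ contributes $O(M^4L^4)$. In the rest, the bound (\ref{dom}) allows us to pass to the front by dominated convergence. On the front, $k=y^{1/2}\phi$ obeys $k_{\tau\tau}=e^{-\tau}k^3/4$ with $\tau=\ln y$, so
\be
\left(k_\tau^2-\tfrac18e^{-\tau}k^4\right)_\tau=\tfrac18e^{-\tau}k^4 .
\ee
Integrating gives $\frac18\int\phi^4dy=M^2$. The free energy relative to the symmetric phase is therefore
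\be
E\simeq-M^2\simeq-c_0^{-1}e^{-1/g}.
\ee
Both $\sigma$ and $E$ are non-zero for $\mu<\mu_*$ and vanish faster than every power of $\mu_*-\mu$. In this sense the transition is of infinite order, and no power-law exponent for $\sigma(\mu)$ exists at $T=0$.

Finally, we set $\mu=\mu_*$ and turn on the quark mass. Now $g=0$, so $m_q\simeq c_mM$, and (\ref{eos}) gives
\be
\sigma\simeq\frac{c_\sigma}{c_m}\,m_q\ln\frac{1}{T/\mu_*+m_q^2/\mu_*^2}.
\ee
At $T=0$ this is $\sigma\propto m_q\ln(1/m_q)$. The exponent $\delta$ is 1, with a logarithmic correction, in contrast with $\delta=3$ at the thermal transition \cite{Chen}.

\subsection{Meson Spectral Functions}

Although the thermodynamics is very smooth at $\mu_*$, the axial spectral function changes abruptly. To see this we apply the standard low-frequency matching formula \cite{FLMV}; none of the results above depend on this subsection. The formula states that if the static solutions in the throat behave as $y^{-1/2\pm\nu}$ with $\nu>0$, then $\mathrm{Im}\,\Pi^R\propto\omega^{2\nu}$ as $\omega\to0$. It requires that the solution decaying into the throat have a non-zero source.

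At zero momentum the axial field obeys \cite{BJ}
\be
ze^{\Phi}\partial_z\left(\frac{e^{-\Phi}f}{z}\partial_za\right)+\left(\frac{\omega^2}{f}-\frac{g_5^2\chi^2}{z^2}\right)a=0,\qquad g_5^2=4\pi^2,
\ee
and the vector field obeys the same equation without the $\chi^2$ term. The static operator has a definite sign, so there is no source-free mode and the formula applies. In the broken phase at $T=0$, the horizon value of $\chi$ is exactly $\chi_0$, however small $\sigma$ may be (Appendix \ref{appA}). Hence $\nu^2=\frac14+g_5^2\chi_0^2/12$, and for $m_q=0$ and $v_4=8$,
\be
\mathrm{Im}\,\Pi_V^R\propto\omega,\qquad
\mathrm{Im}\,\Pi_A^R\propto
\begin{cases}\omega^{\sqrt{1+\pi^2/8}},&\mu<\mu_*,\\ \omega,&\mu\ge\mu_*.\end{cases}
\ee
The low-frequency exponent of the axial channel jumps from about $1.49$ to $1$ when chiral symmetry is restored.

\section{Conclusions}

In this work, we determine the zero-temperature end of the chiral phase boundary in soft-wall AdS/QCD. Comparison with an exactly solvable dilaton places it between 1150 and 1174 MeV for the equations and parameters of \cite{BJ}. The transition there is of infinite order. A single gap equation gives the critical temperature, the condensate and the response to a quark mass near the endpoint. Because $b>\mu_*$, the critical line approaches the axis along an extremely flat tail, which is easy to miss when extrapolating from non-zero temperature.

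This behavior occurs because the dimension of $\bar qq$ places the scalar exactly at the BF bound of the throat. Some soft-wall models use a running mass $m_5^2=-3-\mu_c^2z^2$, which lies below the bound for every $\mu$. The linear solutions then oscillate infinitely often near the extremal horizon, giving the familiar instability of \cite{HHH}. In such models the critical line never reaches $T=0$, consistent with its slow descent in \cite{FangZhang}.

Our results concern homogeneous fields on a fixed classical background, and are statements about the model rather than about QCD. The equation of state is asymptotic, so it does not fix the crossover position at the physical quark mass. Backreaction of the dilaton would generally change the radius of the throat. Further study should determine on which side of the BF bound a dynamical model lies.

\appendix

\section{Existence and Uniqueness of the Chiral Field}\label{appA}

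The arguments here adapt standard ones for sublinear elliptic equations \cite{BO}.

\emph{Horizon behavior.} For a bounded solution, $p\phi'$ has a limit at $y=0$. This limit is zero because $\int dy/p$ diverges there. Thus
\be
p\phi'=-\int_0^yq(\phi-\phi^3)\,dy.\label{flux}
\ee
Suppose that $\phi>1$ on a maximal interval. Then $p\phi'$ is non-negative at its left end and increases inside it, so $\phi$ never returns to 1. This contradicts $\phi(\infty)=0$. Nor can $\phi$ touch 1 from below without being constant. Hence $0<\phi<1$, and (\ref{flux}) gives $\phi'<0$. If $\theta=0$, then $\phi(0)=1$, since otherwise $\phi'\le-c/y$ and $\phi$ would be unbounded.

\emph{Boundary behavior.} Setting $\phi=x^{1/2}\xi$ in (\ref{eomx}) gives
\be
\xi_{xx}+\left(D+\frac{f_x}{f}\right)\left(\xi_x+\frac{\xi}{2x}\right)+\frac{3(1-f)}{4x^2f}\xi=\frac{3\xi^3}{4xf}.
\ee
For $x\le1/2$, the coefficient of $\xi_x$ is bounded and the other coefficients are $O(1/x)$. The same is true of their derivatives with respect to $\theta$ and $H$. Integrating twice from $x=1/2$ gives a Volterra equation with a bounded kernel. Any bounded $\xi$ therefore has a limit $\hat m$ and satisfies $\xi_x=O(\ln x)$. One more iteration gives (\ref{uv}).

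For small data of size $N$, Gronwall's inequality shows that $\xi$ differs from the linear solution at $\theta=0$ by $O(N^3+N\theta)$. The same iteration carries this bound to $\hat m$ and $\hat\sigma$. If $\hat m=\hat\sigma=0$, Gronwall's inequality for $\xi/x$, started at $x=0$, gives $\xi\equiv0$. A massless chiral solution thus has $\hat\sigma>0$.

\emph{Existence.} Near the boundary, $\cP x=-w[1+O(x)]/(4x^2)$ and $\cP\sqrt x=O(x^{-3/2})$. For large $S$, the functions
\be
\phi_+=\min\left(1,\ \hat m\sqrt x+Sx\right),\qquad\phi_-=\max\left(0,\ \hat m\sqrt x-Sx\right)
\ee
are therefore a supersolution and a subsolution of (\ref{eomx}), with $\phi_-\le\phi_+$. Solving between them on an increasing sequence of compact intervals and taking a limit gives a chiral solution when $\hat m>0$.

If $\hat m=0$ and the point is unstable, the lowest Dirichlet eigenvalue of $K$ on some compact interval is negative. A small multiple of its eigenfunction then replaces $\phi_-$. Conversely, a massless chiral solution has $\cP\phi>0$ and proves instability by (\ref{jacobi}).

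\emph{Uniqueness.} Let $\phi_1$ and $\phi_2=v\phi_1$ be chiral solutions with the same mass, and set $W=p\phi_1^2v'$. Then
\be
W'=q\phi_1\phi_2(\phi_2^2-\phi_1^2),\label{wron}
\ee
and so
\be
\left[W(v-v^{-1})\right]'=q(\phi_2^2-\phi_1^2)^2+p\phi_1^2v'^2(1+v^{-2}).
\ee
The bracket vanishes at the horizon by (\ref{flux}). At the boundary, (\ref{uv}) shows that either $v\to1$ with $W$ bounded, or $W\to0$ with $v$ tending to a positive limit. The bracket vanishes there as well, and hence $\phi_1=\phi_2$.

\emph{Minimum.} For $m_q=0$, identity (\ref{jacobi}) with $u=\phi$ gives
\be
E[\phi v]=\int\left[p\phi^2v'^2+\tfrac12q\phi^4(v^4-2v^2)\right]dy\ge-\tfrac12\int q\phi^4dy=E[\phi].
\ee
At a stable point, $E\ge K\ge0$. This completes (i) and (ii).

For (iii), the solutions lie below $\phi_+$ with a common value of $S$, and (\ref{flux}) bounds their derivatives locally. Any limit is a non-negative solution with $\phi\le\min(1,Sx)$. A non-zero limit would be a massless chiral solution at a stable point, which is impossible.

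\section{Method for Matching the Throat to the Exterior}\label{appB}

We treat two cases together: throat solutions on $0<y<\infty$, and chiral solutions on $0<y\le1$ near the endpoint. In the first case we take $p=y(y+\theta)$, $q=1/4$, $\psi_1=y^{-1/2}$ and $\psi_2=y^{-1/2}\ln y$. Equation (\ref{flux}) holds in both. It shows that a throat solution decreases to zero, since a positive limit would give $\phi'\le-c/y$.

Let $y_{1/2}$ be the point where $\phi=1/2$, with $y_{1/2}=0$ if there is no such point. Define
\be
\ell=\max(\theta,y_{1/2})>0,\qquad Y=y/\ell.
\ee
For chiral solutions, fact (iii) gives $\ell\to0$ at the endpoint. Below, $C$ and $c$ are positive constants independent of the solution.

\emph{Uniform estimate.} For $Y\ge2$ we have $\phi\le1/2$ on $[y/2,y]$. Equation (\ref{flux}) then gives $-p\phi'\ge cy\phi$, while $p\le Cy^2$. Thus $\phi$ decays at least as a power of $Y$, and for some $c>0$,
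\be
\theta/y+\phi^2\le CY^{-2c}\qquad(Y\ge1).\label{decay}
\ee
Set $\tilde\psi=\psi_2-\psi_1\ln\ell$, and define $A(y)$ and $B(y)$ by
\be
\phi=A\tilde\psi+B\psi_1,\qquad p\phi'=p_0(A\tilde\psi'+B\psi_1').
\ee
With $e_1=p\phi'(1/p-1/p_0)$ and $e_2=q\phi^3$, the equation of motion becomes
\be
A'=\psi_1e_2-p_0\psi_1'e_1,\qquad B'=p_0\tilde\psi'e_1-\tilde\psi e_2.\label{AB}
\ee
For $Y\ge1$, the functions $\psi_1$ and $\tilde\psi$ are bounded by $Cy^{-1/2}(1+\ln Y)$. Their fluxes $p_0\psi_1'$ and $p_0\tilde\psi'$ are bounded by $Cy^{1/2}(1+\ln Y)$. Also $|1/p-1/p_0|\le C\theta/y^3$. Using (\ref{decay}),
\be
|A_Y|+|B_Y|\le C(1+\ln Y)^2\,Y^{-1-2c}\left(|A|+|B|\right).
\ee
The coefficient is integrable on $[1,\infty)$. At $Y=1$, equation (\ref{flux}) gives $|A|+|B|\le C\phi(0)\sqrt\ell$. Gronwall's inequality now yields
\be
|A|+|B|\le C\phi(0)\sqrt\ell,\qquad \phi\le CY^{-1/2}(1+\ln Y)\qquad(Y\ge1),\label{dom}
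\ee
together with the tail estimate
\be
\int_{Y\ge R}\left(|A_Y|+|B_Y|\right)dY\le CR^{-c}\phi(0)\sqrt\ell .\label{tailest}
\ee
For a throat solution, $A$ and $B$ therefore converge as $y\to\infty$. Once $A$ is known to be positive, this proves (\ref{tail}) with
\be
M=A,\qquad\Lambda=\ell e^{-B/A}.\label{ML}
\ee
For a chiral solution, the same formulas at $y=1$ reproduce the definition (\ref{data}).

\emph{Throat solutions.} For $\theta>0$, a bounded solution is fixed by $\phi(0)\in(0,1)$. Its Wronskian with the linear solution (\ref{legendre}) increases from zero, so its ratio to that solution increases. It therefore stays in $(0,1)$ and has $M>0$. For two such solutions with $\phi_2(0)>\phi_1(0)$, equation (\ref{wron}) shows that $W$ is positive and increasing. Hence $M_2>M_1$ and
\be
M_1M_2\ln(\Lambda_2/\Lambda_1)=W(\infty)>0.
\ee

For $\theta=0$, the equation is autonomous in $\tau=\ln y$. A throat solution tends to the saddle point $(\phi,\phi_\tau)=(1,0)$ as $\tau\to-\infty$, so it lies on the descending branch of the one-dimensional unstable manifold. This branch stays positive, since $k=y^{1/2}\phi$ is convex in $\tau$ and starts from $k=k_\tau=0$. It is unique up to a rescaling of $y$, and it has $M=k_\tau(\infty)>0$. Rescaling produces every $M>0$ exactly once.

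\emph{Compactness.} Take any sequence of throat solutions, or of chiral solutions approaching the endpoint, and set $v(Y)=\phi(\ell Y)/\phi(0)$. Pass to a subsequence on which $\theta/\ell\to\vartheta$ and $\phi(0)\to\epsilon$. Equation (\ref{flux}) gives $|v_Y|\le C/(Y+\theta/\ell)$ on bounded intervals. Along a further subsequence, $v$ and $v_Y$ converge locally uniformly on $(0,\infty)$, and the limit solves
\be
\left[Y(Y+\vartheta)v_Y\right]_Y+\tfrac14(v-\epsilon^2v^3)=0,\qquad0\le v\le1.
\ee
We may assume that one of two alternatives holds along the whole subsequence. If $\ell=\theta$, the convergence extends to $Y=0$, so $v(0)=1$. If $\ell=y_{1/2}$, then $\epsilon v(1)=1/2$. In either case $v$ is non-zero and $\epsilon v(1)\le1/2$. Thus $\epsilon v$ is a throat solution if $\epsilon>0$. If $\epsilon=0$, then $\vartheta=1$ and $v$ is the linear solution (\ref{legendre}).

At each fixed $Y=R$, the coefficients $(A,B)/(\phi(0)\sqrt\ell)$ converge to those of the limit, by (\ref{psi}). The tail estimate (\ref{tailest}) lets us send $R\to\infty$, so the final values converge as well. The limiting coefficient of the logarithm is positive. By (\ref{ML}), $M>0$ eventually, and
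\be
\frac1\ell\left(\theta,M^2,\Lambda\right)\longrightarrow\left(\vartheta,\bar M^2,\lambda(\vartheta,\bar M^2)\right),\qquad(\vartheta,\bar M)\ne(0,0).\label{limit}
\ee

Applied to throat solutions, (\ref{limit}) shows that $\theta+M^2$ is comparable to $\ell$. Together with uniqueness, it shows that $\lambda$ is continuous away from the origin, including on both axes. At fixed $\theta>0$, the amplitude $M$ is continuous in $\phi(0)$ by (\ref{tailest}). It tends to zero as $\phi(0)\to0$ by (\ref{dom}), and it diverges as $\phi(0)\to1$ because $\ell\to\infty$. Every $M>0$ therefore occurs. This proves the statements of Section \ref{throatsec}.

Applied to chiral solutions, (\ref{limit}) and the homogeneity and continuity of $\lambda$ give $\Lambda\to0$ and $\Lambda/\lambda(\theta,M^2)\to1$. Every sequence has a subsequence with this property, so it holds in the full limit.

\section{Bounds on the Exponential Scale}\label{appC}

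At $H_*$, equations (\ref{dil}) and (\ref{mustar}) give $1\le D(0)\le1.042$ and $-1/8\le D_x\le-1/10$. It follows that $1/(1+x)\le D\le2/(1+x)$. Since $H\partial_HD=D+xD_x$,
\be
\frac{(1+x)^2}{4}\le w\le\frac{1+x}{2},\qquad1-\frac x4\le H\partial_HD\le1.042.
\ee
Write $\psi_1$ in the form (\ref{ansatz}), so that $h(1)=1$, and set $U=2x(1-x)(1+2x)(\ln\psi_1)_x$. Equation (\ref{gprime}) becomes
\be
H\frac{dg}{dH}=\frac16\int_0^1w\,x\,h^2\,U\,H\partial_HD\,dx.
\ee

We compare $\psi_1$ with the functions $u_j$ given by (\ref{ansatz}) with $h_j=(1+j)/(1+jx)$, for $j=1,2$. From (\ref{Dh}),
\be
D_1=\frac{2(1+5x)}{(1+x)(1+2x)(3-x)},\quad U_1=3+\frac{2x(1-x)}{1+x},\qquad D_2=\frac{2}{1+2x},\quad U_2=3.
\ee
The Wronskian $W_j=(wf/x)\,u_j^2\,(\psi_1/u_j)_x$ vanishes at both ends and satisfies
\be
(W_j)_x=-(D-D_j)\,\frac{wf}{x}\,\psi_1(u_j)_x,\qquad (u_j)_x>0.
\ee
The derivative of $D_1$ has the sign of $7-6x-9x^2+20x^3$, which is positive on $[0,1]$. Thus $D-D_1$ changes sign once, from positive to negative, and $W_1<0$. Similarly, $(1+2x)D$ is increasing, so $D-D_2$ changes sign once in the opposite direction, and $W_2>0$. Therefore
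\be
\frac{2}{1+x}\le h\le\frac{3}{1+2x},\qquad3\le U\le\frac72 .
\ee
Combining these bounds,
\be
\frac5{24}=\frac12\int_0^1x\left(1-\frac x4\right)dx\le H\frac{dg}{dH}\le\frac{7\times1.042}{12}\int_0^1\frac{9x(1+x)}{2(1+2x)^2}\,dx<\frac12,
\ee
where the last integral equals $3/4$. By (\ref{b}), $\mu_*<b\le2.4\,\mu_*$.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231.
\bibitem{Witten} E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 505.
\bibitem{KKSS} A.~Karch, E.~Katz, D.~T.~Son and M.~A.~Stephanov, Phys.\ Rev.\ D {\bf 74} (2006) 015005.
\bibitem{GKK} T.~Gherghetta, J.~I.~Kapusta and T.~M.~Kelley, Phys.\ Rev.\ D {\bf 79} (2009) 076003.
\bibitem{Chelabi} K.~Chelabi, Z.~Fang, M.~Huang, D.~Li and Y.-L.~Wu, JHEP {\bf 04} (2016) 036, arXiv:1512.06493.
\bibitem{Colangelo} P.~Colangelo, F.~Giannuzzi, S.~Nicotri and V.~Tangorra, Eur.\ Phys.\ J.\ C {\bf 72} (2012) 2096.
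\bibitem{BJ} S.~P.~Bartz and T.~Jacobson, ``Chiral phase transition and meson melting from AdS/QCD,'' Phys.\ Rev.\ D {\bf 94} (2016) 075022, arXiv:1607.05751.
\bibitem{Chen} J.~Chen, S.~He, M.~Huang and D.~Li, ``Critical exponents of finite temperature chiral phase transition in soft-wall AdS/QCD models,'' JHEP {\bf 01} (2019) 165, arXiv:1810.07019.
\bibitem{Zhang} Z.~Zhang, D.~Li, L.~Yu, Z.~Li and X.~Wang, ``Scaling functions in the soft-wall AdS/QCD models,'' arXiv:2507.22724.
\bibitem{BJ2} S.~P.~Bartz and T.~Jacobson, ``Chiral phase transition at finite chemical potential in 2+1-flavor soft-wall AdS/QCD,'' arXiv:1801.00358.
\bibitem{FWZ} Z.~Fang, Y.-L.~Wu and L.~Zhang, ``Chiral phase transition and QCD phase diagram from AdS/QCD,'' arXiv:1810.12525.
\bibitem{BMB} S.~P.~Bartz et al., ``Chiral phase transition in soft-wall AdS/QCD with scalar-dilaton coupling,'' arXiv:2404.10104.
\bibitem{Tang} H.~Tang, J.-j.~Jiang and D.~Li, ``Long-lived linear slow roll near critical and spinodal points in soft-wall AdS/QCD,'' arXiv:2611.23884.
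\bibitem{JKST} K.~Jensen, A.~Karch, D.~T.~Son and E.~G.~Thompson, Phys.\ Rev.\ Lett.\ {\bf 105} (2010) 041601.
\bibitem{FHR} T.~Faulkner, G.~T.~Horowitz and M.~M.~Roberts, JHEP {\bf 04} (2011) 051, arXiv:1008.1581.
\bibitem{ILM} N.~Iqbal, H.~Liu and M.~Mezei, ``Quantum phase transitions in semi-local quantum liquids,'' arXiv:1108.0425.
\bibitem{Jensen} K.~Jensen, ``Semi-holographic quantum criticality,'' arXiv:1108.0421.
\bibitem{Ren} J.~Ren, ``Analytic quantum critical points from holography,'' arXiv:1210.2722.
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Phys.\ Lett.\ B {\bf 115} (1982) 197.
\bibitem{KPP} A.~N.~Kolmogorov, I.~G.~Petrovsky and N.~S.~Piskunov, Bull.\ Moscow Univ.\ Math.\ Mech.\ {\bf 1} (1937) 1.
\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy and D.~Vegh, Phys.\ Rev.\ D {\bf 83} (2011) 125002, arXiv:0907.2694.
\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, JHEP {\bf 12} (2008) 015, arXiv:0810.1563.
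\bibitem{FangZhang} Z.~Fang and L.~Zhang, ``Chiral transition and meson melting with finite chemical potential in an improved soft-wall AdS/QCD model,'' arXiv:1910.02269.
\bibitem{BO} H.~Brezis and L.~Oswald, Nonlinear Anal.\ {\bf 10} (1986) 55.
\end{thebibliography}

\end{document}
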